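\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\newcommand\R{\mathbb R}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\st{\textnormal{st}}
\newcommand\ot{\textnormal{ot}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{corollary}[theorem]{Corollary}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Global transitivity in the EPContact dual pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the EPContact dual pair on the manifold of weighted embeddings of a closed manifold $S$ into a contact manifold $P$, the contact group is known to act locally transitively on the level sets of the right moment map.
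We prove the global statement.
If $\dim P\geq3\dim S+1$, then this moment map sends every connected component onto the space of all $1$-form densities, and its fibers on the component are single orbits.
The bound is optimal.
More generally, in codimension at least three we classify the orbits by an h-principle at every level without coisotropic subsets.
This covers all levels if $\dim P\geq2\dim S+2$, and an open and dense set of levels in any codimension at least three.
These two restrictions are optimal too.
We deduce a correspondence between coadjoint orbits of the contact group and of the reparametrization group, and we answer a question of Haller and Vizman about smooth sections at contact levels in the negative.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The symplectization $M$ of a contact manifold $(P,\xi)$ is homogeneous.
Each of its connected components is a single orbit of $G$, the identity component of the group of compactly supported contact diffeomorphisms.
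Haller and Vizman \cite{HV} replaced the points of $M$ by weighted embeddings of a closed manifold $S$, and showed that a local form of this homogeneity survives once the value of a moment map has been fixed.
In this paper we determine the dimensions in which it survives globally, and we classify the orbits in a much larger range.

\subsection{The EPContact dual pair}

Let $\cE$ be the symplectic Fr\'echet manifold of weighted embeddings of $S$ into $P$.
The contact group and $\Diff(S)$ act on $\cE$ with moment maps
$$
\mathfrak X(P,\xi)^*\xleftarrow{\quad J_L\quad}\cE\xrightarrow{\quad J_R\quad}\Omega^1(S,|\Lambda|_S),
$$
where the space on the right consists of the smooth $1$-form densities on $S$.
By \cite[Theorem~2.6]{HV} these form a dual pair in the sense of Weinstein \cite{W83}.
The fibers of $J_L$ are the $\Diff(S)$-orbits, and the $G$-orbits are open in the level sets $\cE^\rho=J_R^{-1}(\rho)$, see \cite[Proposition~4.2 and Theorem~3.5]{HV}.
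This does not tell which values $\rho$ are attained, or how many orbits a level set contains.
Both have to be known in order to obtain a correspondence of orbits as for the Howe pairs in \cite{BW}.

We will show that if
\begin{equation}\label{E:stable}
\dim P\geq3\dim S+1,
\end{equation}
then \emph{$J_R$ maps every connected component of $\cE$ onto $\Omega^1(S,|\Lambda|_S)$, and its fibers on that component are precisely the $G$-orbits}, see Theorem~\ref{T:global}.
No assumption is made on $\rho$, which may have zeros and varying rank.
Whenever \eqref{E:stable} is violated there is a counterexample, see Proposition~\ref{P:sharp}.
Over an open and dense set of $\rho$, the weaker inequality $\dim P\geq2\dim S+2$ suffices.
In all dimensions, $J_R$ admits local smooth sections, see Proposition~\ref{P:sections}.

\subsection{An h-principle for the level sets}

Below the range \eqref{E:stable} there are homotopical invariants.
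They are recorded by a space of formal solutions $\cF^\rho\supseteq\cE^\rho$, and one would like them to be the only invariants.
We call $\rho$ \emph{subcritical} if it makes no non-empty closed subset of $S$ coisotropic, see Section~\ref{SS:sub}.
Theorem~\ref{T:h} asserts that \emph{the inclusion $\cE^\rho\subseteq\cF^\rho$ is a weak homotopy equivalence if $\rho$ is subcritical and $\dim P-\dim S\geq3$.}
The $G$-orbits in $\cE^\rho$ then correspond to the path components of $\cF^\rho$.
This conclusion holds for all $\rho$ if $\dim P\geq2\dim S+2$, and for an open and dense set of $\rho$ if $\dim P-\dim S\geq3$.
The first statement fails in all smaller dimensions, and the second fails in codimension two, see Proposition~\ref{P:rigid}.
We do not classify the orbits at the remaining levels.
That problem contains the classification of Legendrian submanifolds and of contact structures.

For $\rho=0$ and for $\rho$ of contact type, Theorem~\ref{T:h} reduces to Gromov's h-principles for subcritical isotropic embeddings and for isocontact embeddings of codimension at least four, see \cite{Gr} and \cite[Chapter~12]{EM}.
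For immersions, the problem of inducing degenerate forms also goes back to Gromov, see \cite[Section~3.4]{Gr} and \cite[Section~16.2]{EM}.
Cardona and Presas \cite{CP} obtained h-principles for embeddings which, formally, factor through a contact submanifold of codimension at least two.
In our situation such a submanifold need not exist, not even locally, for $S$ may be coisotropic at some points.
We use Gromov's method of twisting in a normal plane on small pieces of $S$, and exhaust $S$ by such pieces, beginning with the most degenerate points.
That generic submanifolds contain no rigid subsets was discovered by Usher \cite{U} in the context of Hofer's norm.
Our notion of subcriticality is modeled on this.

\subsection{Coadjoint orbits of the contact group}

The reduced space $\cG^\rho=\cE^\rho/\Diff(S,\rho)$ is a union of coadjoint orbits of $G$.
In \cite{HV} these orbits are identified with connected components for $\rho=0$ and for transverse circles, and transitivity at general levels is left open.
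In the range \eqref{E:stable} we list the orbits in $\cG^\rho$ for every $\rho$, see Corollary~\ref{C:orbits}.
For instance, if $P=\R^{2n+1}$ and $S$ is connected, then $\cG^\rho$ consists of exactly two coadjoint orbits, distinguished by the sign of the weight.

The smooth local sections which exist at the zero level do not exist in general.
In Proposition~\ref{P:nolift} we give a counterexample with $\rho$ of contact type.
This answers the question in \cite[Remark~4.8]{HV}.

\subsection{Structure of the paper}

Section~\ref{S:formal} introduces formal solutions and subcritical levels.
The h-principle is proved in Section~\ref{S:h}, and global transitivity is derived from it in Section~\ref{S:global}.
Section~\ref{S:red} deals with the reduced spaces.

\section{Formal level sets}\label{S:formal}

In this section we describe the linear algebra underlying the equation $J_R=\rho$, and we single out the levels to which the h-principle will apply.

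\subsection{Weighted embeddings}

Throughout, $(P,\xi)$ is a contact manifold and $S$ is a closed manifold, with
$$
\dim P=2n+1\geq3,\qquad\dim S=m\geq1,\qquad c:=2n+1-m\geq0.
$$
The symplectization $\pi\colon M\to P$ consists of the non-zero covectors annihilating $\xi$.
We write $\theta$ for its canonical $1$-form, $\omega=d\theta$, and $Y$ for the Euler vector field, so that $i_Y\omega=\theta$.

We fix a volume density $\mu$ on $S$.
As in \cite[Remarks~2.2 and 2.3]{HV}, it provides the description
$$
\cE=\{\phi\in C^\infty(S,M):\text{$\pi\circ\phi$ is an embedding}\},\qquad J_R(\phi)=\phi^*\theta\otimes\mu.
$$
We identify $\rho=\beta\otimes\mu$ with the $1$-form $\beta$, and write $\cE^\beta=\{\phi\in\cE:\phi^*\theta=\beta\}$.
By \cite[Theorem~3.5]{HV}, this is a submanifold of $\cE$ on which the action of the contact group admits local smooth sections.
Hence,
\begin{equation}\label{E:orbits}
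\cE^\beta/G=\pi_0(\cE^\beta).
\end{equation}

A \emph{thickening} of $\phi\in\cE$ is an extension $\hat\phi\colon W\to M$ to the total space of a vector bundle $\pr\colon W\to S$ of rank $c$, such that $\pi\circ\hat\phi$ is an open embedding.
Thickenings exist by the tubular neighborhood theorem, and $\hat\phi^*\theta$ is a contact form on $W$.
A \emph{transformation} of $W$ is a pair $g=(\Psi,w)$ consisting of a diffeomorphism and a function, both compactly supported.
Transformations act on $1$-forms and on thickenings by
$$
g^*\alpha:=e^w\Psi^*\alpha,\qquad g^*\hat\phi:=e^w\cdot(\hat\phi\circ\Psi),
$$
and we have $(g^*\hat\phi)^*\theta=g^*(\hat\phi^*\theta)$.

\begin{proposition}\label{P:sections}
The map $J_R$ admits a local smooth section through every point of $\cE$.
\end{proposition}

\begin{proof}
Let $\hat\phi$ be a thickening of $\phi\in\cE^\beta$, put $\alpha=\hat\phi^*\theta$, and let $\chi\in C^\infty_c(W)$ equal one along $S$.
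For $C^1$-small $\eta\in\Omega^1(S)$, the forms $\alpha+\lambda\chi\pr^*\eta$, $\lambda\in[0,1]$, are contact and agree outside a compact set.
The proof of Gray's theorem \cite[Theorem~2.2.2]{Ge} gives transformations $g_\eta$, depending smoothly on $\eta$ and trivial for $\eta=0$, with $g_\eta^*\alpha=\alpha+\chi\pr^*\eta$.
The section is $\beta+\eta\mapsto(g_\eta^*\hat\phi)|_S$.
\end{proof}

\subsection{Formal solutions}

For a manifold $N$ put $\hat TN:=TN\oplus\R$, with coordinate $\tau$ on the second summand.
A $1$-form $\alpha$ on $N$ determines a $2$-form on this bundle,
$$
\Omega_\alpha:=d\alpha+d\tau\wedge\alpha,
$$
which is non-degenerate iff $\alpha$ is contact.
For a map $\phi\colon N\to M$ we define $\hat T\phi(v,\tau):=T\phi\cdot v+\tau Y$.
Then $(\hat T\phi)^*\omega=\Omega_{\phi^*\theta}$.
If $\phi\in\cE$, then $\hat T\phi\colon\hat TS\to\phi^*TM$ is injective of corank $c$.

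A \emph{formal solution} at the level $\beta$ consists of $\phi\in\cE$ and a path $\Omega_t$, $t\in[0,1]$, of fiberwise symplectic forms on $\phi^*TM$ such that
$$
\Omega_0=\omega\qquad\text{and}\qquad(\hat T\phi)^*\Omega_1=\Omega_\beta.
$$
We denote the space of formal solutions by $\cF^\beta$, and identify $\cE^\beta$ with the subspace of constant paths.
As usual, compact families in these spaces may be assumed to be smooth in the parameters.

We will repeatedly use that the automorphisms of a vector space which fix a given vector act transitively on symplectic forms.
Thus a path of symplectic forms on a vector bundle can be written as $b_t^*\Omega_0$, where the automorphisms $b_t$ fix a given nowhere vanishing section and $b_0=\id$.
Lifting by means of a connection, we can do this with parameters, and so that $b_t=\id$ wherever the path is constant.

\begin{remark}\label{R:mono}
Write $\Omega_t=b_t^*\omega$ with $b_tY=Y$.
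Then $b_t\circ\hat T\phi$ is a path of monomorphisms from $\hat T\phi$ to one which pulls $\omega$ back to $\Omega_\beta$.
The path of forms and the path of monomorphisms each determine $b_t$ up to a contractible choice.
Up to weak homotopy equivalence, $\cF^\beta$ may therefore be described by monomorphisms.
For $\beta=0$ and for contact $\beta$, projection to $TP$ recovers, apart from the weights, the formal isotropic and isocontact embeddings of \cite[Chapter~12]{EM}.
\end{remark}

\begin{lemma}\label{L:fib}
The projection $\cF^\beta\to\cE$ is a Serre fibration.
\end{lemma}

\begin{proof}
Let $\phi_u$ be a path in $\cE$, possibly depending on further parameters, and let $(\phi_0,\Omega_t)\in\cF^\beta$.
Choose isomorphisms $I_u\colon\phi_0^*TM\to\phi_u^*TM$ with $I_0=\id$ and $I_u\circ\hat T\phi_0=\hat T\phi_u$.
Write $I_u^*\omega=b_u^*\omega$ with $b_0=\id$.
Then $\bigl(\phi_u,(I_u)_*b_{(1-t)u}^*\Omega_t\bigr)$ is a lift.
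\end{proof}

\begin{lemma}\label{L:realize}
Let $W\to S$ be a vector bundle, and let $\Omega$ be a $2$-form on $\hat TW|_S$ whose restriction to $\hat TS$ is of the form $\Omega_\beta$.
Then there is a $1$-form $\ell(\Omega)$ on $W$, depending linearly and continuously on $\Omega$, with $\Omega_{\ell(\Omega)}=\Omega$ along $S$.
\end{lemma}

\begin{proof}
Write $\Omega=\sigma+d\tau\wedge a$ and extend $a$ to a $1$-form $\alpha$ on $W$.
The form $\sigma-d\alpha$ vanishes on $\Lambda^2TS$.
With respect to $TW|_S=TS\oplus W$ it is a sum $\sigma_1+\sigma_2$, where $\sigma_i$ has $i$ vertical arguments.
Extend $\sigma_1+\frac12\sigma_2$ to $W$ and contract with the radial vector field.
The resulting $1$-form vanishes along $S$, where its differential is $\sigma_1+\sigma_2$.
Add it to $\alpha$.
Both extensions can be made by fixed linear operators.
\end{proof}

\subsection{Subcritical levels}\label{SS:sub}

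The \emph{nullity} $\nu_\beta(x)\leq m+1$ is the dimension of the kernel of $\Omega_\beta$ at $x\in S$.
We say that a submanifold $A\subseteq S$ is \emph{coisotropic at $x\in A$} if
$$
\nu_{\beta|_A}(x)\geq2n+1-\dim A.
$$
If $\beta$ is induced from a contact manifold $(W,\alpha)\supseteq S$ of dimension $2n+1$, this means that $\hat T_xA$ is a coisotropic subspace of $(\hat T_xW,\Omega_\alpha)$.

A closed subset $Z\subseteq S$ is called \emph{coisotropic} if, for each $z\in Z$, every submanifold of $S$ which contains a neighborhood of $z$ in $Z$ is coisotropic at $z$.
We call $\beta$ \emph{subcritical} if $S$ has no non-empty closed coisotropic subset.
This depends on $\rho$ and $n$ only.
For instance, $\beta=0$ is subcritical iff $m<n$.

\begin{lemma}\label{L:generic}
(a) If $\nu_\beta<c$ everywhere, then $\beta$ is subcritical.
In particular, every $\beta$ is subcritical if $\dim P\geq2\dim S+2$.

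(b) If $c\geq2$, then there is an open and dense subset of $\Omega^1(S)$ each of whose elements is subcritical or satisfies $\cF^\beta=\emptyset$.
\end{lemma}

\begin{proof}
For (a) take $A=S$.

For (b), consider a vector bundle $W\to S$ of rank $c$ and a contact form $\alpha$ near $S$ which induces $\beta$.
Let $\{f,h\}$ denote the Lagrange bracket, that is, the Poisson bracket of the homogeneous extensions of $f$ and $h$ to the symplectization.
We say that $\alpha$ has \emph{finite type} if at each point of $S$ some iterated bracket of functions vanishing on $S$ is non-zero.

Finite type implies that $\beta$ is subcritical.
Indeed, let $Z$ be coisotropic and $z\in Z$.
Among the functions vanishing on $Z$, choose some whose differentials at $z$ form a basis for the differentials of all of them, starting with local defining functions for $S$.
Their common zero set near $z$ is a submanifold $A\subseteq S$ containing a neighborhood of $z$ in $Z$.
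It is thus coisotropic at $z$.
If $f$ and $h$ vanish on $Z$, then the differentials of their homogeneous extensions annihilate $\hat T_zA$, whence $\{f,h\}(z)=0$.
So the functions vanishing on $Z$ are closed under the bracket, and finite type forces $Z=\emptyset$.

By compactness, finite type is an open condition on $\alpha$.
To see that it is dense, let $f_1,\dots,f_c$ be defining functions for $S$ in a chart around a given point.
One of $df_1,df_2$, say the first, is non-zero on $\ker\alpha$ near this point.
There, the operator $\mathcal D=\{f_1,\cdot\}$ is the sum of a nowhere vanishing vector field and a term of order zero.
Hence the values of $f_2,\mathcal Df_2,\dots,\mathcal D^{2n+1}f_2$ at any point are $2n+2$ independent linear functions of the jet of $f_2$.
By Sard's theorem they have no common zero after we add a suitable small polynomial to $f_2$.
Cutting off the polynomial, we obtain a small perturbation of $S$ which has finite type in a neighborhood of prescribed size.
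Using openness, we can treat finitely many charts covering $S$ one after the other.
Finally, we move the perturbed submanifold back to $S$ by a diffeomorphism close to the identity.

Let $\mathcal O$ be the set of all $\beta$ induced by some $\alpha$ of finite type.
It is open, since we may add $\pr^*\eta$ to $\alpha$.
By Lemma~\ref{L:realize} and the preceding paragraph, its closure contains every $\beta$ with $\cF^\beta\neq\emptyset$.
The complement of the boundary of $\mathcal O$ is the required set.
\end{proof}

\section{Level sets of the right moment map}\label{S:h}

The goal of this section is the h-principle in Theorem~\ref{T:h}.
We will represent a family of formal solutions by a family of paths of contact forms on a thickening, and make these paths constant near larger and larger parts of $S$.

\subsection{Gray stability in codimension two}

Let $W$ be a manifold of dimension $2n+1$, let $Q$ be a compact connected parameter manifold, possibly with corners, and let $X\subseteq W\times Q$ be closed.
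Forms, functions and transformations depend smoothly on $p\in Q$, and we often omit $p$ from the notation.
A transformation $(\Psi,w)$ is \emph{trivial} on a set if $\Psi=\id$ and $w=0$ there.
For a submanifold $A$, we write $\gamma|_A$ for the pull back of a form to $A$.

The first two lemmas are relative versions of standard neighborhood theorems, cf.\ \cite[Section~2.5]{Ge}.

\begin{lemma}\label{L:moser}
Let $A\subseteq W$ be a submanifold and $D\subseteq A$ compact.
Let $\gamma_\lambda$, $\lambda\in[0,1]$, be $1$-forms which are contact at the points of $A$ and independent of $\lambda$ near $X$.
Suppose $\gamma_\lambda|_A$ is independent of $\lambda$.
Then $g^*\gamma_1=\gamma_0$ near $D$ for a transformation $g$ which is trivial on $A$ and near $X$.
\end{lemma}

\begin{proof}
As $\dot\gamma$ annihilates $TA$, there is a fiberwise linear function $H$ on a tubular neighborhood of $A$ with $dH=-\dot\gamma$ along $A$.
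Near $D$, the equations
$$
\gamma(E)=H,\qquad i_Ed\gamma+dH+\dot\gamma=\kappa\gamma
$$
determine a vector field $E$ and a function $\kappa$, both depending on $\lambda$.
They vanish along $A$ and satisfy $L_E\gamma+\dot\gamma=\kappa\gamma$.
In a sufficiently thin neighborhood of $D$ they also vanish near $X$.
Cut off $E$ and $\kappa$ outside such a neighborhood.
Let $\Psi$ be the time one map of $E$, and let $w$ be the integral of $-\kappa$ along its flow lines.
\end{proof}

For the rest of this subsection, $V\subseteq W$ is a submanifold of codimension two with trivial normal bundle, and $D\subseteq V$ is compact.
On a tubular neighborhood $V\times\R^2$ we put $\sigma:=x\,dy-y\,dx$.

\begin{lemma}\label{L:nbhd}
Let $\gamma_0$ and $\gamma_1$ be contact forms near $V$ which induce the same orientation, agree near $X$, and restrict to the same contact form $a$ on $V$.
Then $g^*\gamma_1=\gamma_0$ near $D$ for a transformation $g$ which is trivial on $V$ and near $X$.
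\end{lemma}

\begin{proof}
Put $\gamma_\lambda=(1-\lambda)\gamma_0+\lambda\gamma_1+f_\lambda\sigma$, where $f_\lambda$ is a function on $V$.
Then $\gamma_\lambda|_V=a$.
Along $V$, the last summand contributes
$$
2nf_\lambda\,a\wedge(da)^{n-1}\wedge dx\wedge dy
$$
to $\gamma_\lambda\wedge(d\gamma_\lambda)^n$.
So there is a unique $f_\lambda$ for which this top degree form interpolates linearly, along $V$, between the volume forms of $\gamma_0$ and $\gamma_1$.
We have $f_0=f_1=0$, and $f_\lambda$ vanishes near $X$.
Apply Lemma~\ref{L:moser} in a thin neighborhood of $D$.
\end{proof}

The next lemma is the twisting construction from Gromov's isocontact embedding theorem, see \cite[Chapter~12]{EM}.

\begin{lemma}\label{L:twist}
Let $\gamma$ be a contact form on $W$ such that $a=\gamma|_V$ is contact.
Let $r$ and $b$ be functions on $V$, with $r=0$ near $X$, and let $\varepsilon=\pm1$.
Then there is an orientation preserving transformation $g$, trivial near $X$, such that $(g^*\gamma)|_V=a+\varepsilon r^2db$ near $D$.
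\end{lemma}

\begin{proof}
After cutting off, $r$ is supported in the interior of a compact neighborhood $D'$ of $D$ in $V$.
Orient the normal coordinates so that $a+\varepsilon\sigma$ and $\gamma$ induce the same orientation.
Lemma~\ref{L:nbhd}, with empty $X$, provides tubular coordinates $(v,z)$ near $D'$, depending on $p$, in which $\gamma=e^u(a+\varepsilon\sigma)$.
Here $z=x+iy$.
Consider
$$
\zeta:=N^{-1/2}re^{iNb}\colon V\to\mathbb C,\qquad\text{which satisfies}\qquad\zeta^*\sigma=r^2db.
$$
Choose a tube over the support of $r$ which is so thin that its closure misses $X$.
For large $N$ the graph of $\zeta$ over this support lies in the tube.
Cutting off the vector field $\zeta(v)\partial_z$ and taking its time one map, we obtain a diffeomorphism $\Psi$, supported in the tube, with $\Psi(v,0)=(v,\zeta(v))$.
Then $(\Psi^*\gamma)|_V=e^{u(v,\zeta(v))}(a+\varepsilon r^2db)$.
We may normalize $u=0$ on $V$, as in Lemma~\ref{L:nbhd}, so the exponent vanishes where $r$ does.
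Let $w$ be an extension of $-u(v,\zeta(v))$ which is supported in the tube.
\end{proof}

\begin{proposition}\label{P:gray}
Suppose $V$ is diffeomorphic to an open subset of $\R^{2n-1}$.
Let $\alpha_u$, $u\in[0,1]$, be contact forms on $W$ which restrict to contact forms on $V$ and are independent of $u$ near $X$.
Then $g^*\alpha_0=\alpha_1$ near $D$ for a transformation $g$ which is trivial near $X$.
\end{proposition}

\begin{proof}
Replace $V$ by a relatively compact neighborhood of $D$, let $b_l$ be the coordinates on $V$, and put $a_u=\alpha_u|_V$.
Choose a function $\chi$ on $V\times Q$ which vanishes near $X$ and equals one wherever $a_u$ depends on $u$.
For integers $0\leq i<I$ write $a_{(i+1)/I}-a_{i/I}=\sum_lh_l\,db_l$.
Then $\chi h_l=h_l$, and $h_l=O(I^{-1})$ in the $C^1$-norm, uniformly in $i$ and $p$.
Consequently,
$$
h_l=r_{l,+}^2-r_{l,-}^2,\qquad\text{where}\qquad r_{l,\pm}:=\tfrac12\bigl(I^{-1/2}\chi\pm I^{1/2}h_l\bigr)=O(I^{-1/2}).
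$$
For large $I$ we can therefore pass from $a_0$ to $a_1$ through a finite chain of contact forms, each step adding a form $\pm r^2db$ with $r=0$ near $X$.
We apply Lemma~\ref{L:twist} to these steps in turn, each time shrinking $V$ to a smaller neighborhood of $D$.
This yields an orientation preserving transformation $g$, trivial near $X$, with $(g^*\alpha_0)|_V=\alpha_1|_V$ near $D$.
Lemma~\ref{L:nbhd} completes the proof.
\end{proof}

\subsection{The h-principle}

We will use two theorems of Gromov.
The first is the h-principle for contact forms on open manifolds, see \cite[Theorems~7.2.2 and 10.3.2]{EM}.
The second is the approximate integration of tangential homotopies, in its relative and parametric form, see \cite[Theorem~4.4.1 and the subsequent remark]{EM}.

\begin{enumerate}[(G1)]
\item If $W$ has no compact components, then $\alpha\mapsto\Omega_\alpha$ is a weak homotopy equivalence from the contact forms on $W$ to the fiberwise symplectic forms on $\hat TW$.
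\item Let $V\subseteq W$ be a submanifold, and let $D\subseteq V$ be a compact polyhedron of positive codimension in $V$.
Let $X=(C\times Q)\cup(W\times B)$, with closed subsets $C\subseteq W$ and $B\subseteq Q$.
Let $T_{p,u}$, $u\in[0,1]$, be subbundles of $TW|_V$ which equal $TV$ for $u=0$ and near $X$.
Then there are arbitrarily $C^0$-small isotopies $\iota_{p,u}$ of a neighborhood of $D$ in $V$ into $W$, starting at the inclusion and stationary near $X$, such that the tangent planes of $\iota_{p,1}$ are arbitrarily close to $T_{p,1}$.
\end{enumerate}

Assume $c\geq3$ and let $W\to S$ be a vector bundle of rank $c$.
Let $K$ be a closed ball centered at $0$, and put
$$
Q:=K\times[0,1],\qquad B:=(\partial K\times[0,1])\cup(K\times\{1\}).
$$
Fix a neighborhood $U$ of $S$ in $W$ and a contact form $\alpha_*$ on $U$ with $\alpha_*|_S=\beta$.

A family $\alpha_p=\alpha_{k,t}$ of contact forms on $W$ will be called \emph{admissible} if $\alpha_{k,1}=\alpha_*$ on $U$, and $\alpha_{k,t}=\alpha_{k,1}$ for $(k,t)$ near $B$.
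It is \emph{stationary near $C\subseteq S$} if it is independent of $t$ on a neighborhood of $C$ in $W$.
Two admissible families are \emph{equivalent} if they differ by a transformation which is trivial near $W\times B$.
Finally, a compact set $D\subseteq S$ is \emph{removable} if, for every closed $C\subseteq S$, each admissible family which is stationary near $C$ is equivalent to one which is stationary near $C\cup D$.
Closed subsets and finite unions of removable sets are removable.

\begin{lemma}\label{L:local}
If a submanifold $A\subseteq S$ is not coisotropic at $z$, then $z$ has a removable neighborhood in $A$.
\end{lemma}

\begin{proof}
The orthogonal of $\hat T_zA$ with respect to $\Omega_{\alpha_*}$ contains a symplectic plane.
The orthogonal of this plane has the form $H\oplus\R$, where $H\supseteq T_zA$ has codimension two in $T_zW$.
Choose a small open ball $V\subseteq U$ of codimension two which is tangent to $H$ at $z$ and contains a neighborhood of $z$ in $A$.
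If $V$ is small enough, then $\alpha_*|_V$ is contact.
Let $D\subseteq V$ be a closed ball around $z$ in $A$.
Since $c\geq3$, it has positive codimension in $V$.

Let $\alpha_p$ be admissible and stationary near $C$, and put $X=(C\times Q)\cup(W\times B)$.
For $p=(k,t)$ consider the path
\begin{equation}\label{E:path}
\alpha_{p,u}:=\alpha_{k,t+u(1-t)},\qquad u\in[0,1],
\end{equation}
from $\alpha_p$ to $\alpha_{k,1}$.
It is constant near $X$.
Write $\Omega_{\alpha_{p,u}}=b_{p,u}^*\Omega_{\alpha_p}$, with automorphisms $b_{p,u}$ of $\hat TW$ which fix the summand $\R$ and equal the identity for $u=0$ and near $X$.
Define $T_{p,u}$ by $T_{p,u}\oplus\R=b_{p,u}(\hat TV)$.
Then $\Omega_{\alpha_p}$ is non-degenerate on $T_{p,1}\oplus\R$.
This is an open condition, so (G2) gives isotopies for which $\iota_{p,1}^*\alpha_p$ is contact near $D$.

These isotopies are stationary near $X$ and $C^0$-small, so their moving parts stay away from $X$.
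Hence they extend to compactly supported isotopies of $W$ which are trivial near $X$.
Pulling back by their time one maps and shrinking $V$ around $D$, we obtain an equivalent family, still stationary near $C$, all of whose members are contact on $V$.

Now apply Proposition~\ref{P:gray} to the path \eqref{E:path} formed with this new family.
We obtain a transformation, trivial near $X$, with $g_p^*\alpha_p=\alpha_{k,1}$ near $D$.
The family $g_p^*\alpha_p$ is stationary near $C\cup D$.
\end{proof}

\begin{lemma}\label{L:all}
If $\beta$ is subcritical, then $S$ is removable.
\end{lemma}

\begin{proof}
Let $O$ be the open set of points which have a removable neighborhood in $S$.
Every compact subset of $O$ is removable, so it suffices to show that $Z:=S\setminus O$ is empty.
Otherwise $Z$ is not coisotropic, and Lemma~\ref{L:local} provides $z\in Z$ and a compact neighborhood $D$ of $z$ in $S$ such that $D\cap Z$ is removable.

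Given an admissible family which is stationary near $C$, we pass to an equivalent one which is stationary near $C\cup(D\cap Z)$.
The latter is stationary near $C\cup D'$ for some compact neighborhood $D'$ of $D\cap Z$ in $S$.
The closure of $D\setminus D'$ is a compact subset of $O$, hence removable.
So we can pass to a family which is stationary near $C\cup D$.
Thus $D$ is removable and $z\in O$, a contradiction.
\end{proof}

These lemmas lead to the classification of the orbits.

\begin{theorem}\label{T:h}
Suppose $\dim P-\dim S\geq3$.
If $\beta$ is subcritical, then the inclusion $\cE^\beta\subseteq\cF^\beta$ is a weak homotopy equivalence, and in particular
$$
\cE^\beta/G=\pi_0(\cF^\beta).
$$
This conclusion holds for all $\beta$ in an open and dense subset of $\Omega^1(S)$.
If $\dim P\geq2\dim S+2$, it holds for all $\beta$.
\end{theorem}

\begin{proof}
In view of \eqref{E:orbits} and Lemma~\ref{L:generic}, only the first assertion needs proof.
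Let $(\phi_k,\Omega_{k,t})$, $k\in K$, be a family in $\cF^\beta$ which lies in $\cE^\beta$ for $k\in\partial K$.
We have to deform it into $\cE^\beta$, relative to $\partial K$.

By a \emph{model} we mean a family of thickenings $\hat\phi_k\colon W\to M$ together with contact forms $\alpha_{k,t}$ on $W$ such that $\alpha_{k,0}=\hat\phi_k^*\theta$ and $\alpha_{k,1}|_S=\beta$, and such that $\alpha_{k,t}$ is independent of $t$ for $k\in\partial K$.
A model determines a family in $\cF^\beta$, namely $\hat\phi_k|_S$ with the forms $\Omega_{\alpha_{k,t}}$, transported by the isomorphism $\hat T\hat\phi_k$ along $S$.

We first deform the given family to one which has a model.
As $K$ is contractible, there are thickenings $\hat\phi_k$ of $\phi_k$ defined on one bundle $W$.
We use them to regard $\Omega_{k,t}$ as forms on $\hat TW|_S$.
With $\ell$ as in Lemma~\ref{L:realize}, put
$$
\alpha_{k,0}:=\hat\phi_k^*\theta,\qquad\alpha_{k,1}:=\alpha_{k,0}+\ell(\Omega_{k,1}-\Omega_{k,0}).
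$$
Then $\alpha_{k,1}$ is contact near $S$, restricts to $\beta$, and equals $\alpha_{k,0}$ for $k\in\partial K$.
We pull everything back by an embedding of $W$ into a small neighborhood of $S$ which is the identity near $S$.
After that, $\alpha_{k,1}$ is contact on all of $W$.
Setting $\alpha_{k,t}=\alpha_{k,0}$ for $k\in\partial K$, we have a family of contact forms over $\partial Q$.
Since $W$ deformation retracts onto $S$, (G1) extends it over $Q$ in such a way that $\Omega_{\alpha_p}$ along $S$ is homotopic to $\Omega_p$ relative to $\partial Q$.
This is the desired model.

Next we make the model admissible.
Lemma~\ref{L:moser}, applied with $A=D=S$ to the paths $\lambda\mapsto\alpha_{\lambda k,1}$, gives transformations $g_k$, trivial on $S$, with $g_k^*\alpha_{k,1}=\alpha_{0,1}=:\alpha_*$ on a neighborhood $U$ of $S$.
Applying $g_k$ to $\hat\phi_k$ and to all $\alpha_{k,t}$ does not change the family in $\cF^\beta$.
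We then reparametrize $K$ and $[0,1]$, collapsing collars of $\partial K$ and of $1$.

By Lemma~\ref{L:all}, there is a transformation $g_p$, trivial for $p\in B$, such that $g_p^*\alpha_p$ is stationary near $S$.
The model $(g_{k,0}^*\hat\phi_k,g_p^*\alpha_p)$ determines a family of constant paths, that is, a family in $\cE^\beta$.
Let $p\mapsto p_u$ be a strong deformation retraction of $Q$ onto $B$.
The transformations $g_{p_u}$ connect this model to the previous one through models which do not change over $\partial K$.
\end{proof}

\subsection{Rigid levels}

Known rigidity results show that the dimension restrictions in Theorem~\ref{T:h} cannot be weakened.

\begin{proposition}\label{P:rigid}
(a) If $m\leq2n+1\leq2m+1$, then there are $S$, $P$ and $\beta$ for which $\pi_0(\cE^\beta)\to\pi_0(\cF^\beta)$ is not bijective.

(b) If $m=2n-1$, then there are $S$ and $P$ for which this map fails to be injective on a non-empty open set of subcritical $\beta$.
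\end{proposition}

\begin{proof}
We use Remark~\ref{R:mono} to compare with the usual formal embeddings.

If $m=n$, take $\beta=0$.
There are Legendrian spheres in $\R^{2n+1}$ which are formally isotopic but not Legendrian isotopic, see \cite{Ch} for $n=1$ and \cite{EES,Mu} for $n\geq2$.
So the map is not injective.

Suppose $n<m\leq2n$.
Let $\alpha_\st$ be the standard contact form on $\R^3$, and let $\alpha_\ot$ be one with the same orientation which has an overtwisted disk $\Delta$.
Let $\mathbb T$ be the torus of dimension $n-1$, and let $\lambda$ be the canonical form on $T^*\mathbb T=\R^{n-1}\times\mathbb T$.
We equip $P=\R^3\times T^*\mathbb T$ with the contact form $\alpha_\st+\lambda$.
Choose an embedded sphere $\Sigma\subseteq\R^3\times\R^{n-1}$ of dimension $m-n+1$ containing $\Delta\times\{0\}$, and put
$$
S:=\Sigma\times\mathbb T,\qquad\beta:=(\alpha_\ot+\lambda)|_S.
$$
The forms $\Omega_{\alpha_\st}$ and $\Omega_{\alpha_\ot}$ are homotopic through symplectic forms, because $\R^3$ is contractible.
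Adding $\Omega_\lambda$ to such a homotopy shows $\cF^\beta\neq\emptyset$.
An element of $\cE^\beta$ would embed $\Delta\times\mathbb T$ as a plastikstufe in $P$.
But $P=J^1(\R\times\mathbb T)$, so its compact subsets embed into any neighborhood of a Legendrian torus in the standard sphere.
That sphere contains no plastikstufe, being filled by a ball \cite[Theorem~1]{N}.
Hence $\cE^\beta=\emptyset$.

If $m=2n+1$, let $S=P$ be the standard sphere, and let $\beta$ be an overtwisted contact form in the standard almost contact class \cite{BEM}.
Again $\cF^\beta\neq\emptyset=\cE^\beta$.

For (b), the standard sphere admits isocontact embeddings of codimension two which are formally isotopic but not contact isotopic, see \cite{BM} for $n=1$ and \cite[Theorem~1.1]{CE} for $n\geq2$.
The corresponding $\beta$ is contact, hence subcritical by Lemma~\ref{L:generic}(a).
By Gray's theorem, all nearby forms have isomorphic kernels, and the same conclusion holds for them.
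\end{proof}

\section{A global dual pair}\label{S:global}

We now estimate the connectivity of the fibers of $\cF^\beta\to\cE$, in order to find out when the formal invariants disappear.
Put $S_\nu:=\{x\in S:\nu_\beta(x)=\nu\}$.
Below, $\dim$ denotes the covering dimension.

\begin{lemma}\label{L:conn}
Let $j\geq0$, and suppose that
$$
\dim S_\nu+j\leq c-\max(\nu,2)\qquad\text{whenever $S_\nu\neq\emptyset$.}
$$
Then the fibers of $\cF^\beta\to\cE$ are non-empty and $j$-connected.
\end{lemma}

\begin{proof}
Fix $\phi\in\cE$.
For $x\in S$, let $F_x$ be the space of paths of symplectic forms on $T_{\phi(x)}M$ which start at $\omega$ and end at a form restricting to $\Omega_\beta$ on $\hat T_xS$.
The fiber over $\phi$ is the space of smooth sections of $F=\bigcup_xF_x$.
As $F$ is an open subset of an affine bundle, we may work with continuous sections instead.
For the same reason, sections over closed sets extend to neighborhoods.

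Let $x\in S_\nu$ and put $2s=c-\nu\geq0$.
As in Remark~\ref{R:mono}, $F_x$ is weakly equivalent to the homotopy fiber of the inclusion of those monomorphisms $\hat T_xS\to T_{\phi(x)}M$ which pull $\omega$ back to $\Omega_\beta$ into the space of all monomorphisms.
The larger space is homotopy equivalent to $O(2n+2)/O(c)$, which is $(c-1)$-connected.
By Witt's theorem, the smaller one is homogeneous under $\Sp(2n+2,\R)$.
Its isotropy group is an extension of $\Sp(2s,\R)$ by a unipotent group.
Hence it is homotopy equivalent to $U(n+1)/U(s)$, which is $2s$-connected.
It follows that $F_x$ is $d$-connected, where $d=c-\max(\nu,2)$.
Since $\Omega_\beta$ has constant rank over $S_\nu$, the restriction of $F$ to $S_\nu$ is a locally trivial bundle.
Its fiber is an absolute neighborhood retract.

Let $K$ be a ball of dimension at most $j+1$.
We have to extend a section of $F$ from $S\times\partial K$ to $S\times K$.
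The sets $S_{\geq\nu}$ are closed, and we proceed by descending induction on $\nu$.
Suppose the section has been defined on $(S\times\partial K)\cup(S_{>\nu}\times K)$, and extend it to a closed neighborhood of this set.
The part of $S_\nu\times K$ which remains has compact closure in $S_\nu\times K$, of dimension at most $d+1$.
Cover this closure by finitely many closed sets over which $F$ is trivial.
The section extends over each of them in turn.
Indeed, by the Kuratowski--Dugundji theorem \cite[Chapter~V]{Hu}, maps into a $d$-connected absolute neighborhood retract extend from closed subsets of metrizable spaces of dimension at most $d+1$.
\end{proof}

\begin{theorem}\label{T:global}
(a) Suppose $\dim P\geq3\dim S+1$, and let $\cE_0$ be a connected component of $\cE$.
Then
$$
J_R\colon\cE_0\to\Omega^1(S,|\Lambda|_S)
$$
is surjective, it admits local smooth sections through every point, and $G$ acts transitively on each of its fibers.
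Moreover, for every $\rho$ the inclusion $\cE^\rho\subseteq\cE$ is $(\dim P-3\dim S)$-connected.

(b) If $\dim P\geq2\dim S+2$, then for all $\rho$ in an open and dense set, $\cE^\rho$ meets every connected component of $\cE$ in exactly one $G$-orbit.
\end{theorem}

\begin{proof}
In both cases $c\geq m+2$, so Theorem~\ref{T:h} applies to every $\beta$.
If the hypothesis of Lemma~\ref{L:conn} holds, then Lemma~\ref{L:fib} shows that $\cE^\beta\subseteq\cE$ is $(j+1)$-connected.
In particular, $\pi_0(\cE^\beta)=\pi_0(\cE)$.
By \eqref{E:orbits}, each component of $\cE$ then contains exactly one $G$-orbit of $\cE^\beta$.

We always have $\dim S_\nu\leq m$ and $\max(\nu,2)\leq m+1$.
So the hypothesis holds for $j=c-2m-1=\dim P-3m-1$, provided this is non-negative.
Together with Proposition~\ref{P:sections}, this proves (a).

The $2$-forms of nullity $\nu$ on a vector space form an orbit of the general linear group, of codimension $\nu(\nu-1)/2$.
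The form $\Omega_\beta(x)$ depends submersively on the $1$-jet of $\beta$ at $x$.
Hence, for an open and dense set of $\beta$, the section $\Omega_\beta$ is transverse to all these finitely many orbits.
For such $\beta$,
$$
\dim S_\nu+\max(\nu,2)\leq m-\tfrac12\nu(\nu-1)+\max(\nu,2)\leq m+2\leq c.
$$
Thus the hypothesis holds with $j=0$, whence (b).
\end{proof}

We make no claim that the bound in (b) is optimal.
The one in (a) is.

\begin{proposition}\label{P:sharp}
If $m\leq2n+1\leq3m$, then there are $S$, $P$ and a component $\cE_0$ of $\cE$ such that $\cE_0\cap J_R^{-1}(0)$ is not a single $G$-orbit.
\end{proposition}

\begin{proof}
If $n<m$, let $S$ and $P$ be spheres.
Then $\cE$ is non-empty, but there are no isotropic embeddings.
If $n=m$, use the Legendrian spheres from the proof of Proposition~\ref{P:rigid}.

Otherwise $s:=n-m$ satisfies $3\leq2s+1\leq m$.
Let $P=\R^{2n+1}$, and let $S$ be the product of $S^{2s+1}$ with a torus of dimension $m-2s-1$.
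The bundle $TS\otimes\mathbb C$ is stably trivial of rank $m$, hence trivial, and we fix a trivialization.
Complexifying the differential of an isotropic embedding then gives a map $S\to U(n)/U(s)$, up to homotopy.
Its class is constant on the components of $J_R^{-1}(0)$.

Conversely, every such map determines an isotropic monomorphism $TS\to\xi$.
Since $O(2n+1)/O(c)$ is $m$-connected, this is homotopic through monomorphisms to the differential of a given embedding.
By Remark~\ref{R:mono} and Theorem~\ref{T:h}, every homotopy class is therefore realized within one component of $\cE$.
There are infinitely many classes, because $\pi_{2s+1}(U(n)/U(s))=\mathbb Z$ and $S$ retracts onto $S^{2s+1}$.
\end{proof}

\section{Weighted non-linear Grassmannians}\label{S:red}

In this section we pass to the quotient by reparametrizations.
Recall from \cite[Section~4]{HV} that $q\colon\cE\to\cG=\cE/\Diff(S)$ is a smooth principal bundle, and that $J_L$ descends to an equivariant injection $\cG\to\mathfrak X(P,\xi)^*$.
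The $G$-orbits in $\cG$ are thus coadjoint orbits.
The reduced space at $\rho$ is $\cG^\rho=q(\cE^\rho)=\cE^\rho/\Diff(S,\rho)$, where $\Diff(S,\rho)$ is the isotropy group of $\rho$.

\subsection{The orbit correspondence}

We write $[S,M]$ for the set of homotopy classes of maps, on which $\Diff(S)$ acts by composition.

\begin{corollary}\label{C:orbits}
Suppose $\dim P\geq3\dim S+1$.
Then $\phi\mapsto([\phi],J_R(\phi))$ induces a bijection
$$
\bigl\{\text{coadjoint orbits of $G$ in $J_L(\cE)$}\bigr\}\cong\bigl([S,M]\times\Omega^1(S,|\Lambda|_S)\bigr)/\Diff(S).
$$
For every $\rho$, the orbits in $\cG^\rho$ are indexed by $[S,M]/\Diff(S,\rho)$.
If $S$ is connected and $P$ is $m$-connected, then every $\cG^\rho$ consists of exactly two coadjoint orbits, which differ by the sign of the weight.
\end{corollary}

\begin{proof}
Since $\dim P\geq2m+2$, general position gives $\pi_0(\cE)=[S,M]$.
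So Theorem~\ref{T:global}(a) identifies $\cE/G$ with $[S,M]\times\Omega^1(S,|\Lambda|_S)$.
This identification is $\Diff(S)$-equivariant, and we pass to the quotients.
If $P$ is $m$-connected, then $M\cong P\times(\R\setminus0)$.
For connected $S$, the set $[S,M]$ then has two elements, both fixed by $\Diff(S)$.
\end{proof}

\subsection{Smooth sections at contact levels}

At the zero level, the action of the contact group on the reduced space admits local smooth sections \cite[Theorem~4.12]{HV}.
At general levels, \cite[Section~4.2]{HV} considers sections which are smooth along smooth curves, and defined on sets whose preimages under smooth curves are open.
Such a section lifts every smooth curve locally.
By \cite[Proposition~4.6 and Lemma~4.7]{HV}, these sections exist for $\cG^\rho$ if they exist for the action of $\Diff(S)$ on the orbit of $\rho$.
In \cite[Remark~4.8]{HV} it is left open whether the latter holds for all contact $1$-form densities.
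We show that it does not, by threading the sequence constructed in \cite[Lemma~4.21]{HV} onto a smooth curve.

\begin{proposition}\label{P:nolift}
There is a smooth curve $\rho_t$ of contact $1$-form densities on $S=S^3$, all in the $\Diff(S)$-orbit of $\rho=\rho_0$, such that no continuous curve $f_t$ in $\Diff(S)$ satisfies $f_t^*\rho=\rho_t$ for all $t$ near zero.
For any $P$, the action of the contact group on $\cG^\rho$ admits no local smooth section around any point.
\end{proposition}

\begin{proof}
Let $\varpi\colon S^3\to S^2$ be the Hopf fibration, and let $\alpha_H$ be the standard contact form, whose Reeb orbits are the fibers and have period one.
Choose disjoint closed round disks $D_j\subseteq S^2$ shrinking to a point $y\notin\bigcup_jD_j$, and a further point $x$ outside the disks.
Let $\lambda_j\geq0$ be supported in $D_j$, with maximum one at $x_j$.
Choose smooth families $h_{j,t}$, $t\in\R$, of Hamiltonian diffeomorphisms of $S^2$ such that:
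\begin{enumerate}[(i)]
\item $h_{j,t}$ is the identity on $D_i$ for $i\neq j$;
\item $h_{j,t}=\id$ for $t\notin(\frac1{j+1},\frac1j)$;
\item $h_{j,t_j}(x)=x_j$ for some $t_j$.
\end{enumerate}
If $\varepsilon_j>0$ decreases fast enough, then
$$
\lambda^t:=\sum_j\varepsilon_j\,\lambda_j\circ h_{j,t}
$$
is smooth on $\R\times S^2$.
Put $\alpha_t=e^{\varpi^*\lambda^t}\alpha_H$ and $\rho_t=\alpha_t\otimes|\alpha_t\wedge d\alpha_t|$.
For $t\in[\frac1{j+1},\frac1j]$ we have $\lambda^t=\lambda^0\circ h_{j,t}$, and $h_{j,t}$ lifts to a diffeomorphism preserving $\alpha_H$.
So all $\rho_t$ lie in one orbit.

Suppose $f_t^*\rho=\rho_t$ for a continuous curve $f_t$.
We may assume $f_0=\id$.
Then $f_t^*\alpha_0=u\alpha_t$ for a function $u$ with $u^3=1$, that is, $f_t^*\alpha_0=\alpha_t$.
The function $\lambda^{t_j}$ has a local maximum with value $\varepsilon_j$ at $x$.
Hence $\varpi^{-1}(x)$ is a Reeb orbit of $\alpha_{t_j}$ with minimal period $e^{\varepsilon_j}\neq1$.
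Its image under $f_{t_j}$ is a Reeb orbit of $\alpha_0$ with the same minimal period.
For large $j$ this image lies in a neighborhood of $\varpi^{-1}(x)$ on which $\alpha_0=\alpha_H$, a contradiction.

Now let $\phi\in\cE^\rho$.
By Proposition~\ref{P:sections}, there is a smooth curve $\phi_t$ through $\phi$ with $J_R(\phi_t)=\rho_t$ for small $t$.
Then $q(\phi_t)$ is a smooth curve in $\cG^\rho$.
A local smooth section around $q(\phi)$ would give a smooth curve $g_t$ of contact diffeomorphisms with $q(\phi_t)=q(g_t\cdot\phi)$.
As $q$ is a principal bundle, $\phi_t$ would be the reparametrization of $g_t\cdot\phi$ by a smooth curve $f_t$ in $\Diff(S)$.
Applying $J_R$ gives $\rho_t=f_t^*\rho$, which we have just excluded.
\end{proof}

\end{document}
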